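\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\concept}[1]{\textbf{\emph{#1}}}
\newcommand{\Eloise}{Éloïse\xspace}
\newcommand{\Abelard}{Abélard\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\game}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Trees}{\mathrm{Trees}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\renewcommand{\epsilon}{\varepsilon}
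\renewcommand{\phi}{\varphi}
\newcommand{\problem}[2]{\begin{center}\fbox{\begin{tabular}{rp{0.72\linewidth}}
\textbf{INPUT:} & #1\\ \textbf{QUESTION:} & #2\end{tabular}}\end{center}}

\title{Monadic Second-Order Logic over Stationary Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random labelled infinite tree is stationary if it has the same law when seen from any node. The probability of a property can then be read as the density of the nodes at which it holds. We prove a version of Rabin's theorem for these trees.

The main result is that, for any sentences $\phi_1,\dots,\phi_k$ of monadic second-order logic (MSO), the vectors of their probabilities, taken over all stationary random trees, form a computable semilinear set. Hence full MSO with linear constraints on probabilities has a decidable satisfiability problem. Deciding whether an alternating parity automaton accepts some stationary tree almost surely is ExpTime-complete. These results hold although some satisfiable sentences have no finite-state model.

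As consequences, we obtain the decidability of MSO over unimodular random trees of finite expected degree, and over invariant random labellings of exactly the virtually free groups. We also show that, on stationary trees, MSO captures alternating Büchi automata with qualitative semantics. One alternation of quantifiers over stationary measures leads to undecidability.
\end{abstract}

\section{Introduction}

Chance can enter a logic on infinite trees at three places.

The first is the \emph{branch}. One fixes a tree, descends by tossing a coin, and asks that a property hold almost surely. This gives tree automata with qualitative semantics~\cite{CHS14} and the path-measure quantifier~\cite{MSM18}. Adding this quantifier to monadic second-order logic (MSO) destroys the decidability given by Rabin's theorem~\cite{Rab69}, as shown by Berthon et al.~\cite{Ber21} and by Bojańczyk, Kelmendi and Skrzypczak~\cite{BKS19}.

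The second is the \emph{labelling}. One fixes a random process that generates a tree, and asks for the probability of a sentence. For independent labels and for branching processes, Niwiński, Parys and Skrzypczak~\cite{NPS23} showed that this probability is computable. This is a model-checking problem, since the process is given.

The third is the \emph{node} at which a sentence is evaluated. An infinite tree has no uniformly random node. The usual substitute, in ergodic theory and in percolation theory, is to let the tree be random and to require that its law be the same from every node. We call such a tree \emph{stationary}. No independence or finite-state assumption is made. Stationarity ties probabilities to the structure of the tree. For instance, it forbids that all left children be labelled $a$ and all right children $b$. It also has non-local effects: in an invariant percolation on the $d$-regular tree, edge density at least $2/d$ forces infinite clusters with positive probability~\cite{Hag97}.

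Berthon et al.~\cite{Ber21} conclude with the search for a decidable probabilistic extension of MSO. They also note that no robust logic is known to account for their decidable model, alternating Büchi automata with qualitative semantics. We show that the third approach gives a decidable extension, in which probabilities of arbitrary MSO sentences can be compared with each other and with rational numbers. On stationary trees this logic captures their automata.

\subsection*{Contributions}

The \emph{spectrum} of MSO sentences $\phi_1,\dots,\phi_k$ is the set of vectors $(\mu(\phi_1),\dots,\mu(\phi_k))$, where $\mu$ ranges over all stationary measures. Our main result (Theorem~\ref{thm:main}) is that \emph{the spectrum is semilinear and computable}. It holds on the binary tree, and more generally on finitely generated free monoids and free groups. So one can decide whether a Boolean combination of linear inequalities between probabilities of MSO sentences has a stationary model. The existence of a stationary model for an alternating parity automaton is ExpTime-complete (Theorem~\ref{thm:exptime}).

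Emptiness of tree automata is usually decided by searching for a finite-state witness. Here there may be none (Example~\ref{ex:nofinite}). We instead describe a stationary tree by the law of the ordinal ranks that certify the winner of the acceptance game around the root. Stationarity becomes an infinite system of linear equations, whose unknowns are indexed by tuples of ordinals and must be non-negative and summable. The technical core is a solution of such systems (Theorem~\ref{thm:systems}). Ramsey's theorem gives exact solutions with a small negative part. We cancel the negative part by further solutions of the same kind, and so on forever. A finite $\omega$-regular game decides whether this can be done without creating an infinite descending sequence of ranks.

The main theorem transfers to unimodular random trees (Theorem~\ref{thm:unimodular}), and to invariant labellings of a finitely generated group precisely when the group is virtually free (Theorem~\ref{thm:groups}). It also covers alternating Büchi automata with qualitative semantics (Theorem~\ref{thm:qualitative}).

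In our logic, probabilities are applied to MSO sentences and do not occur under a universal set quantifier. Some restriction of this kind is needed: on free groups, one alternation of quantifiers over stationary measures is undecidable (Theorem~\ref{thm:undecidable}).

\subsection*{Related Work}

The decidable formalisms with a random branch restrict either the set quantifiers~\cite{Boj16,BGK17} or the automaton~\cite{CHS14,FG18,Ber21}, and compare probabilities only with $0$ and $1$. The theorem of~\cite{NPS23} treats full MSO and exact probabilities for a given process, and ours may be seen as its satisfiability counterpart. Measurability of regular tree languages is due to Gogacz et al.~\cite{GMMS17}. For stationary measures it is reproved below.

The closest earlier result on stationary measures concerns \emph{local} constraints. Bowen~\cite{Bow09} uses a finite linear system of weight equations to show that a subshift of finite type over a free group has a periodic point whenever it has an invariant measure. Our equations are his, written for infinitely many states, and we use his Markov chains over free groups and semigroups~\cite{Bow10}. We know of no earlier algorithm for general MSO properties.

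Our linear systems are related to orbit-finite linear programs, solved over equality atoms by Ghosh, Hofman and Lasota~\cite{GHL23}, and to the equations with ordered data of Hofman and Lasota~\cite{HL18}. Those works seek finite or orbit-finite solutions, whereas ours are summable, may have infinite support, and must be well-ordered.

Several tools are borrowed. Ordinal signatures go back to Streett and Emerson~\cite{SE89}, and we construct them by a measurable version of Zielonka's induction~\cite{Zie98}. The winning condition of our game is that of size-change termination~\cite{LJB01}, with the opposite polarity. The first step of Lemma~\ref{lem:spread} is the known decomposition into \emph{cogs}~\cite{BFKM,YBK26}, whose short proof we include. That lemma is an exact, signed variant of the approximately indistinguishable distributions of Gravin, Sun and Tang~\cite{GST23}.

\subsection*{Organisation of the Paper}

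Section~\ref{sec:prelim} defines stationary trees and the decision problems. Section~\ref{sec:systems} solves linear systems over well-orders, and Section~\ref{sec:main} derives the main theorem. Section~\ref{sec:undec} proves the undecidability result. Section~\ref{sec:cor} treats qualitative automata, unimodular trees and groups.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. For a summable real function $f$, we write $\|f\|$ for the sum of its absolute values, and $f^+,f^-\geq0$ for its positive and negative parts. The indicator of a single element $g$ is $\delta_g$. A subset of $\R^k$ is \concept{semilinear} if it is defined by a Boolean combination of linear inequalities with rational coefficients. By Fourier--Motzkin elimination, such sets have decidable emptiness and are effectively closed under rational linear images.

\subsection{Stationary Random Trees}

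Fix a finite set $D$ of \concept{directions}. Let $M$ be either the free monoid $D^*$, or a free group whose free generators and their inverses form $D$. The elements of $M$ are called \concept{nodes}. We view them as words, reduced in the group case, so that they form a tree with root $\epsilon$. The binary tree is $M=\{0,1\}^*$.

For a finite alphabet $\Sigma$, a \concept{$\Sigma$-tree} is a map $t:M\to\Sigma$, and $\Trees(\Sigma)$ is the space of these maps. The \concept{shift} of $t$ by $u\in M$ is the tree $t\cdot u:v\mapsto t(uv)$. A Borel probability measure $\mu$ on $\Trees(\Sigma)$ is \concept{stationary} if it is preserved by $t\mapsto t\cdot d$ for every $d\in D$. Measures are always completed. In the group case, stationarity gives the \concept{mass transport identity}: for every measurable $f\geq0$,
\begin{equation}\label{eq:mtp}
\E\sum_{u\in M}f(t,u)=\E\sum_{u\in M}f(t\cdot u,u^{-1}).
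\end{equation}

\subsection{Logic and Alternating Automata}

MSO has quantifiers over nodes and sets of nodes, and predicates for the root, for the labels, and for the relations $v=ud$; see~\cite{Tho97}. For a sentence $\phi$, we write $\mu(\phi)$ for the measure of its set of models. The \concept{spectrum} of a list of sentences is
\[
\Spec(\phi_1,\dots,\phi_k)=\{(\mu(\phi_1),\dots,\mu(\phi_k)) : \mu\text{ stationary}\}.
\]
The \concept{stationary satisfiability problem} is the following.
\problem{MSO sentences $\phi_1,\dots,\phi_k$ and a semilinear set $X\subseteq\R^k$}{Does $X$ meet $\Spec(\phi_1,\dots,\phi_k)$?}

\begin{example}
On the binary tree with $\Sigma=\{a,b\}$, let $\phi_1$ say that the root is labelled $a$, and $\phi_2$ that some node is. The spectrum is $\{(0,0)\}\cup\{(p,q):0<p\leq q\leq1\}$. In particular, spectra need not be closed.
\end{example}

An \concept{alternating parity automaton} $\A$ has a finite set $Q$ of states, each owned by \Eloise or by \Abelard, an initial state $q_{\In}$, a priority map $\Omega:Q\to\{0,\dots,h\}$ with $h\leq 2|Q|$, and non-empty sets $\Delta(q,a)\subseteq Q\times(D\cup\{\epsilon\})$. Its \concept{acceptance game} has vertices $(q,t)\in Q\times\Trees(\Sigma)$, which inherit the owner and priority of $q$. The successors of $(q,t)$ are the vertices $(q',t\cdot d)$ with $(q',d)\in\Delta(q,t(\epsilon))$. \Eloise wins a play if the largest priority occurring infinitely often is even. For a fixed $t$, the game can equally be played on $Q\times M$. We let $L(\A,q)$ be the set of trees $t$ such that \Eloise wins from $(q,t)$.

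\begin{theorem}[\cite{Rab69,Tho97}]\label{thm:rabin}
From an MSO sentence one can compute an alternating parity automaton $\A$ such that $L(\A,q_{\In})$ is its set of models.
\end{theorem}

In the group case, one applies the classical statement to the tree of reduced words and stores the last direction in the state. The \concept{stationary emptiness problem} is the following.
\problem{An alternating parity automaton $\A$}{Is there a stationary $\mu$ with $\mu(L(\A,q_{\In}))=1$?}

\subsection{Markov Measures}

Let $x$ be a probability distribution with full support on a countable set of states, each carrying a letter. Let $(P_d)_{d\in D}$ be stochastic matrices with $xP_d=x$. In the group case, require also that
\begin{equation}\label{eq:reverse}
x(s)P_d(s,s')=x(s')P_{d^{-1}}(s',s).
\end{equation}
Draw the state of the root from $x$. Given the state $s$ of a node $u$, draw the states of its children $ud$ independently, from $P_d(s,\cdot)$. The law of the resulting tree of letters is a \concept{Markov measure}. It is stationary~\cite{Bow10}. In the group case, the reason is that by~\eqref{eq:reverse} either end of an edge can serve as the root.

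\begin{example}\label{ex:nofinite}
Let $M=\{0,1,2\}^*$. Each letter has a \emph{side} in $\{0,1\}$ and is \emph{live} or \emph{dead}. Let $\phi$ state the following for all nodes $u$:
\begin{itemize}
\item[(i)] for $d\in\{0,1\}$, the node $ud$ has side $d$ if and only if $u$ is live;
\item[(ii)] $u2$ is live if and only if $u$ is;
\item[(iii)] no path of live nodes from $u$ takes infinitely many directions in $\{0,1\}$.
\end{itemize}
Give the state $(i,n)\in\{0,1\}\times\N$ probability $2^{-n-2}$ and side $i$, and make it live when $n>0$. Direction $2$ preserves the state. Direction $d\in\{0,1\}$ leads from $(i,n+1)$ to $(d,n)$, and from $(i,0)$ to $(1-d,n)$ with probability $2^{-n-1}$. This defines a Markov measure with $\mu(\phi)=1$.

No finite-state Markov measure has $\mu(\phi)=1$. To see this, let $E_n$ be the event that a path of $n$ live nodes starts at the root and uses only directions $0$ and $1$, with $E_0$ the sure event. If $\mu(E_n)>0$, then for some $d$, with positive probability $E_n$ holds and the root has side $d$. By stationarity the same is true at the child $d$, so $\mu(E_{n+1})>0$ by~(i). With finitely many states, there is therefore a cycle of live states along positive entries of $P_0$ and $P_1$. Start from a node whose state is on this cycle. In direction $2$, this state almost surely recurs infinitely often, and all nodes are live. Almost surely, one of these occurrences has a child realising the next edge of the cycle. Repeating this violates~(iii).
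\end{example}

\section{Decidability of Linear Systems over Well-Orders}\label{sec:systems}

This section does not mention labelled trees. We define the linear systems that will express stationarity, and characterise their solutions by a game.

\subsection{Ordered Systems and the Repair Game}

For a linear order $W$, let $W^{(k)}$ be the set of strictly increasing $k$-tuples. For $I\subseteq[k]$, let $r_I$ be the subtuple of $r$ at the positions in $I$. The \concept{marginal} of a summable $\nu:W^{(k)}\to\R$ on $I$ is
\[
\pi_I\nu:W^{(|I|)}\to\R,\qquad u\mapsto\sum_{r:\,r_I=u}\nu(r).
\]

An \concept{ordered system} $\Sys$ has a finite set $C$ of \concept{sorts}, with arities $k_c\geq0$, and finitely many equations
\begin{equation}\label{eq:system}
\sum_j\lambda_j\,\pi_{I_j}x_{c_j}=0.
\end{equation}
The sum is finite, $\lambda_j\in\Q$, $I_j\subseteq[k_{c_j}]$, and the sets $I_j$ in one equation have the same size.

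A \concept{tile} over $W$ is a pair $(c,r)$ with $r\in W^{(k_c)}$. A \concept{weighting} is a summable real function $x$ on tiles. It is \concept{balanced} if the functions $x_c=x(c,\cdot)$ satisfy all the equations. Its \concept{mass vector} $\mass(x)\in\R^C$ gives the total weight of each sort. A \concept{solution} is a non-negative balanced weighting over a countable ordinal. Note that balance and mass vector are preserved when $x$ is pushed forward along a map $W\to W'$ that is strictly increasing on each tile of its support.

\begin{example}
Let $x$ have arity $2$ and $y$ arity $1$. The equation $2\pi_{\{1\}}x=\pi_{\{2\}}x+y$ has the solution $x(n,n+1)=2^{-n}$, $y(0)=2$ over $\omega$. It has no non-zero solution of finite support, as one sees by considering the largest element used. The mirror equation $2\pi_{\{2\}}x=\pi_{\{1\}}x+y$ has no non-zero solution at all, as one sees by considering the least element used.
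\end{example}

A tuple $r\in W^{(k)}$ cuts $W$ into $2k+1$ \concept{cells}, numbered from left to right: its $k$ entries and the $k+1$ open intervals around them. The \concept{pattern} of an increasing tuple over $r$ lists the numbers of the cells containing its entries. A \concept{$k$-pattern} is a list that arises in this way for $W=\Q$. A \concept{$k$-local solution} is a function $y\geq0$ on the finitely many pairs $(c,\theta)$, with $\theta$ a $k$-pattern of length $k_c$, such that for every equation~\eqref{eq:system} and every $k$-pattern $\theta$,
\begin{equation}\label{eq:local}
\sum_j\lambda_j\sum_{\theta':\,\theta'_{I_j}=\theta}y(c_j,\theta')=0.
\end{equation}
Thus a $0$-local solution is a vector $m\in\R_{\geq0}^C$ with $\sum_j\lambda_jm_{c_j}=0$ for every equation.

A \concept{link} from $c$ to $c'$ is a triple $(c,c',\theta)$, where $\theta$ is a $k_c$-pattern of length $k_{c'}$. Two tiles $(c,r)$ and $(c',r')$ determine a link, given by the pattern of $r'$ over $r$. The link from a tile to itself is the \concept{identity link}. We regard a $k_c$-local solution as a function on the links from $c$. A set $T$ of links from $c$ is \concept{admissible} if some $k_c$-local solution vanishes outside $T$ and has value $1$ on the identity link. This can be tested by linear programming, and supersets of admissible sets are admissible.

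For $B\subseteq C$, the \concept{repair game} $\game(B)$ is played on $B$. From $c$, \Eloise proposes an admissible set of links from $c$ to sorts in $B$, and loses if there is none. \Abelard picks one of these links, and the play continues from its target. An infinite play is a sequence of links $\tau_0\tau_1\cdots$. We think of $\tau_n$ as comparing the entries of a tuple $r^{n+1}$ with those of a tuple $r^n$. A \concept{descending thread} is a sequence of positions $(i_n)_{n\geq N}$ such that $\tau_n$ prescribes $r^{n+1}_{i_{n+1}}\leq r^n_{i_n}$ for all $n\geq N$, with infinitely many of these inequalities strict. \Eloise wins if there is no descending thread. The set $B$ is \concept{viable} if she wins $\game(B)$ from every sort in $B$.

\begin{theorem}\label{thm:systems}
A vector $m\in\R^C$ is the mass vector of a solution if, and only if, it is a $0$-local solution with viable support.
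\end{theorem}

The difficult direction has two steps. We first realise local solutions by balanced weightings with a small negative part. We then remove the negative part, following a winning strategy.

\subsection{Balanced Weightings with a Small Negative Part}

There is no probability distribution on pairs $r_1<r_2$ whose two marginals are equal. The next lemma shows that an arbitrarily small amount of negative weight removes every obstruction of this kind.

\begin{lemma}\label{lem:spread}
For all $n\in\N$ and $\eta>0$, there are finitely supported functions $\nu_k:\Q^{(k)}\to\R$, for $0\leq k\leq n$, such that $\nu_0=1$, $\pi_I\nu_k=\nu_{|I|}$ for all $I\subseteq[k]$, and $\|\nu_k\|\leq1+\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1: cogs.} A cog of arity $j$ is a function $\bigotimes_{i=1}^j(\delta_{a_i}-\delta_{b_i})$ with $a_1<b_1<\dots<a_j<b_j$. For $j=0$ it is the constant $1$. The marginals of a cog on proper subsets of $[j]$ vanish. We claim that, conversely, every finitely supported $\zeta:\Q^{(j)}\to\R$ with vanishing proper marginals is a linear combination of cogs.

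Let $S$ be a finite set containing all entries of tuples in the support, and let $a$ be the lexicographically least such tuple. For each $i$, the marginal omitting position $i$ vanishes, so the support contains another tuple that differs from $a$ only at $i$. Its entry $b_i\in S$ satisfies $a_i<b_i$ by minimality, and $b_i<a_{i+1}$ if $i<j$. Subtract $\zeta(a)$ times the corresponding cog. This removes $a$ from the support and changes only larger tuples of $S^{(j)}$. The process therefore terminates, which proves the claim.

\emph{Step 2: existence without the norm bound.} Suppose that $\nu_0,\dots,\nu_{n-1}$ have the required marginals. For $j=0,\dots,n$ we construct a finitely supported $\xi_j$ on $\Q^{(n)}$ with $\pi_I\xi_j=\nu_{|I|}$ whenever $|I|<j$. Then $\nu_n=\xi_n$ is as required.

Start with $\xi_0=0$. Given $\xi_j$ with $j<n$, and $J\subseteq[n]$ of size $j$, the function $\zeta_J=\nu_j-\pi_J\xi_j$ has vanishing proper marginals. Write it as a combination of cogs. Extend each cog to increasing $n$-tuples by inserting fixed rationals at the positions outside $J$, chosen below $a_1$, between $b_i$ and $a_{i+1}$, or above $b_j$. The resulting combination $\hat\zeta_J$ satisfies $\pi_J\hat\zeta_J=\zeta_J$, and $\pi_I\hat\zeta_J=0$ unless $I\supseteq J$. So we can take $\xi_{j+1}=\xi_j+\sum_J\hat\zeta_J$.

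\emph{Step 3: the norm bound.} Let $V$ be the space of finitely supported $\nu:\Q^{(n)}\to\R$ such that $\pi_I\nu$ depends only on $|I|$. Step~2 gives some $\nu^*\in V$ with sum $1$. Since marginals do not increase the norm, it suffices to find $\nu\in V$ with sum $1$ and norm at most $1+\eta$.

Suppose there is none. Then the sum is a linear functional on $V$ of norm at most $1/(1+\eta)$. By the Hahn--Banach theorem, there is $f:\Q^{(n)}\to\R$ with $|f|\leq1/(1+\eta)$ and
\[
\sum_rf(r)\nu(r)=\sum_r\nu(r)\qquad\text{for all }\nu\in V.
\]
Let $\beta>0$. By Ramsey's theorem, there is an infinite $H\subseteq\N$ such that $f$ varies by at most $\beta$ on $H^{(n)}$. Move $\nu^*$ into $H$ by a strictly increasing map. The result is still in $V$, so $1\leq1/(1+\eta)+\beta\|\nu^*\|$. This is false for small $\beta$.
\end{proof}

\begin{lemma}\label{lem:realise}
Let $r\in\Q^{(k)}$, let $y$ be a $k$-local solution, and let $\eta>0$. There is a finitely supported balanced weighting $z$ over $\Q$ with $\|z^-\|\leq\eta$ and the following property. For every $(c,\theta)$, the tiles of sort $c$ with pattern $\theta$ over $r$ have total weight $y(c,\theta)$, and each has weight $0$ if $y(c,\theta)=0$.
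\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $n$ the largest arity and a small $\eta'>0$. Place a copy of the family $(\nu_j)_j$ inside each open cell of $r$. For a pattern $\theta$, let $\nu_\theta$ be the following tensor product, taken from left to right. An open cell occurring $j$ times in $\theta$ contributes its copy of $\nu_j$, and a cell $\{r_i\}$ occurring in $\theta$ contributes $\delta_{r_i}$.

Then $\nu_\theta$ is supported on tuples with pattern $\theta$, has sum $1$ and norm at most $(1+\eta')^{k+1}$, and satisfies $\pi_I\nu_\theta=\nu_{\theta_I}$. Put $z_c=\sum_\theta y(c,\theta)\nu_\theta$. This weighting is balanced by~\eqref{eq:local}. Finally $2\|z^-\|\leq((1+\eta')^{k+1}-1)\|y\|$, which tends to $0$ with $\eta'$.
\end{proof}

\subsection{Removing the Negative Part}

\begin{lemma}\label{lem:repair}
Let $B$ be viable. There is a constant $\kappa$ such that, for every finitely supported balanced weighting $z$ over $\Q$ using only sorts in $B$, there is a solution $x$ using only sorts in $B$ with
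\[
\|\mass(x)-\mass(z)\|\leq\kappa\|z^-\|.
\]
\end{lemma}

\begin{proof}
Fix a winning strategy for \Eloise from each sort in $B$. For each $c\in B$ and each admissible set $T$ of links from $c$ into $B$, Lemma~\ref{lem:realise} gives a \emph{patch}. This is a finitely supported balanced weighting with negative part of norm at most $1/2$, together with a tile of sort $c$ and weight $1$, its \emph{anchor}, whose links to the tiles of the support all lie in $T$. Fix one patch for each of the finitely many pairs $(c,T)$, and let $\kappa_0$ bound their norms.

\emph{The tree of patches.} We build a finitely branching tree in breadth-first order. Each node $n$ carries a finitely supported balanced weighting $z_n$ and a coefficient $w_n>0$. The root carries $z$ and $1$. A node $n$ has one child $n'$ for each tile $g$ with $z_n(g)<0$, and we put
\[
g_{n'}=g,\qquad w_{n'}=w_n|z_n(g)|.
\]
Consider the tiles attached in this way to the nodes on the path from depth $1$ to $n'$. By induction, the links between consecutive ones form a finite play consistent with the strategy. Let $T$ be \Eloise's next move, and $c$ the sort of $g$. We let $z_{n'}$ be the image of the patch for $(c,T)$ under a strictly increasing map that sends its anchor to $g$ and its other points to rationals not used so far. Such a map exists because only finitely many rationals have been used. The links from $g$ to the support of $z_{n'}$ lie in $T$, which maintains the induction.

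\emph{The sum.} The coefficients at depth $\ell\geq1$ add up to at most $2^{1-\ell}\|z^-\|$. Hence $x=\sum_nw_nz_n$ converges in norm, is balanced, and satisfies $\|x-z\|\leq2\kappa_0\|z^-\|$. Moreover, $w_nz_n^-$ is the sum of $w_{n'}\delta_{g_{n'}}$ over the children $n'$ of $n$. Therefore
\[
x=z^++\sum_{n\neq\text{root}}w_n(z_n^+-\delta_{g_n})\geq0.
\]

\emph{Well-foundedness.} Let $P_n$ be the finite set of rationals occurring in the support of $z_n$. Write $p\succ q$ if $p>q$ and some $P_n$ contains both. We show that there is no infinite sequence $p_0\succ p_1\succ\cdots$.

Say that a point is \emph{born} at the node where it is first used. It occurs only in the subtree of that node. Also, a point that occurs in the subtree of $n$ without being born there is an entry of $g_n$. Suppose the sequence exists. Its points are distinct, and finitely many are born at each node. By König's lemma, there is a branch $n_0,n_1,\dots$ such that each set $U_\ell$ of points born in the subtree of $n_\ell$ contains infinitely many $p_i$. The sets $U_\ell$ decrease and have empty intersection.

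For all large $\ell$ we have $p_0\notin U_\ell$. Let $j(\ell)$ be least with $p_{j(\ell)+1}\in U_\ell$. The point $p_{j(\ell)}$ is not in $U_\ell$, but it occurs together with $p_{j(\ell)+1}$, hence in the subtree of $n_\ell$. So it is an entry of $g_{n_\ell}$. The sequence $j(\ell)$ is non-decreasing and unbounded. Thus the entries $p_{j(\ell)}$ form a descending thread in the play along the branch. This contradicts the choice of the strategy.

The rank function of this well-founded relation maps $\bigcup_nP_n$ into a countable ordinal, and is strictly increasing on every $P_n$. Pushing $x$ forward along it gives the required solution, with $\kappa=2\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
Let $x$ be a solution and $B$ the support of $\mass(x)$. For any increasing $k$-tuple $r$, adding up $x$ over the tiles of each sort and each pattern over $r$ gives a $k$-local solution. Indeed, \eqref{eq:local} is the sum of~\eqref{eq:system} over all tuples with pattern $\theta$. In particular, $\mass(x)$ is a $0$-local solution.

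To win $\game(B)$, \Eloise maintains a tile $g$ of the current sort with $x(g)>0$. She proposes all links from $g$ to tiles in the support of $x$. This set is admissible, by the local solution just described divided by $x(g)$. When \Abelard picks a link, she replaces $g$ by a tile of the support that realises it. A descending thread would give an infinite descent of ordinals, so she wins.

Conversely, let $m$ be a $0$-local solution with viable support $B$. Let $K$ be the cone of $0$-local solutions supported in $B$, and let $X\subseteq K$ consist of the mass vectors of solutions. The set $X$ is convex, since two solutions can be regarded as weightings over the same ordinal. It is dense in $K$, by Lemma~\ref{lem:realise} with $k=0$ followed by Lemma~\ref{lem:repair}. In finite dimension, a convex set contains the relative interior of its closure. Now $K$ is the intersection of a subspace of $\R^B$ with the non-negative orthant, and all coordinates of $m$ in $B$ are positive. So $m$ lies in the relative interior of $K$, and hence in $X$.
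\end{proof}

\subsection{Solving the Game}

\begin{proposition}\label{prop:solve}
The mass vectors of the solutions of an ordered system $\Sys$ form a computable semilinear set. If $k\geq2$ bounds the arities and $B\subseteq C$, one can decide in time $(|\Sys|\,k^k)^{O(k)}$ whether some non-zero solution uses only sorts in $B$.
\end{proposition}

\begin{proof}
There are at most $|C|^2(2k+1)^k$ links. A non-deterministic Büchi automaton with $O(k)$ states can guess a descending thread. So the winning condition is recognised by a deterministic parity automaton with $k^{O(k)}$ states and $O(k)$ priorities~\cite{Pit07}.

In the product of $\game(B)$ with this automaton, the winning region is given by $O(k)$ nested fixed points of the controllable predecessor operator~\cite{EJ91}. \Eloise can force the next position into a set $Y$ if and only if the set of \emph{all} links leading into $Y$ is admissible. The operator is thus evaluated by one linear program per position, and the winning region $B'$ of $\game(B)$ is computed in the stated time. In particular viability is decidable, and the first claim follows from Theorem~\ref{thm:systems}.

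If a non-zero solution uses only sorts in $B$, the support of its mass vector is viable, so $B'\neq\emptyset$. Conversely, suppose $B'\neq\emptyset$. The winning condition ignores finite prefixes, so winning strategies propose only links into $B'$, and $B'$ is viable. For $c\in B'$, take the local solution witnessing \Eloise's first move from $c$ and sum it over patterns. This gives a $0$-local solution that is supported in $B'$ and positive at $c$. The sum of these vectors has support $B'$, and Theorem~\ref{thm:systems} applies to it.
\end{proof}

\section{Decidability of the Stationary Satisfiability Problem}\label{sec:main}

We now prove the main result.

\begin{theorem}\label{thm:main}
Let $M$ be a finitely generated free monoid or free group. For all MSO sentences $\phi_1,\dots,\phi_k$, the set $\Spec(\phi_1,\dots,\phi_k)$ is semilinear and can be computed. Each of its points is attained by a Markov measure with countably many states. In particular, the stationary satisfiability problem is decidable.
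\end{theorem}

Section~\ref{sec:marks} shows that the winner of the acceptance game can be certified almost everywhere with countably many ordinals. Section~\ref{sec:spectrum} turns the law of these certificates into a solution of an ordered system, and back. We fix an alternating parity automaton $\A$.

\subsection{Measurable Signatures}\label{sec:marks}

Odd priorities are \emph{bad} for \Eloise, and even ones are bad for \Abelard. A \concept{mark} is a pair $(i,\alpha)$, where $i$ is a player and $\alpha=(\alpha_0,\dots,\alpha_h)$ is a tuple of countable ordinals. For a priority $\ell$, write $(i,\alpha)\rhd_\ell(i',\alpha')$ if $i=i'$ and, for every $p\geq\ell$ that is bad for $i$, we have $\alpha_p\geq\alpha'_p$, with strict inequality if $p=\ell$.

Suppose the vertices of the acceptance game are marked. A successor $w$ of $v$ is \concept{good} if the marks of $v$ and $w$ are related by $\rhd_{\Omega(v)}$. The marking is \concept{correct} at $v$ if either the player named at $v$ owns $v$ and some successor is good, or the other player owns $v$ and all successors are good.

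If the marking is correct at all vertices reachable from $v$, the player named at $v$ wins by moving to good successors. Indeed, if the largest recurring priority $p$ were bad, then $\alpha_p$ would eventually never increase, and would decrease infinitely often.

\begin{lemma}\label{lem:marks}
For every probability measure $\mu$ on $\Trees(\Sigma)$, there is a measurable marking with countably many values that is correct at $(q,t)$ for all $q$ and almost all $t$.
\end{lemma}

\begin{proof}
Give the vertices the product of counting measure and $\mu$. All sets below are measurable. A set $U$ is a \emph{subarena} if almost every $v\in U$ has a successor in $U$. A set $Z\subseteq U$ is \emph{certified for $i$ in $U$} if it has a measurable marking naming $i$, with ordinals below a countable bound, such that for almost every $v\in Z$ the following holds: some successor in $U$ (if $i$ owns $v$), or every successor in $U$ (otherwise), lies in $Z$ and is good.

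To \emph{stack} a countable well-ordered sequence of disjoint marked sets is to add offsets on the left of their ordinals, so that the values on each set exceed all values on earlier sets. Good moves within a set remain good, and every move to an earlier set becomes good. Stacking the sets $Z_n\setminus\bigcup_{m<n}Z_m$ shows that a countable union of sets certified for $i$ is certified for $i$. So there is a certified set of maximal measure.

We prove that every subarena $U$ splits into a set certified for \Eloise and a set certified for \Abelard. The lemma is the case where $U$ contains all vertices. We use induction on the number of priorities in $U$, the empty case being trivial. Let $\ell$ be the largest priority in $U$, let $j$ be the player for whom it is bad, and let $i$ be the opponent. Take $Z$ certified for $j$ in $U$ and of maximal measure. We show that $U'=U\setminus Z$ is certified for $i$ in $U$.

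Consider the vertices of $U'$ that are owned by $j$ and have a successor in $Z$, or are owned by $i$ and have no successor in $U'$. They can be stacked above $Z$, so they form a null set. Thus, almost everywhere in $U'$, player $i$ can stay in $U'$ and player $j$ cannot move to $Z$. In particular $U'$ is a subarena.

Let $R_0$ be the set of vertices of priority $\ell$ in $U'$. Obtain $R_{n+1}$ from $R_n$ by adding the vertices of $U'$ that are owned by $i$ and have a successor in $R_n$, or are owned by $j$ and have no successor in $U'\setminus R_n$. Let $U''=U'\setminus\bigcup_nR_n$. From $U''$, player $i$ cannot move to $\bigcup_nR_n$. Player $j$ can stay in $U''$, because out-degrees are finite. So $U''$ is a subarena with fewer priorities, and splits into sets $Z_i$ and $Z_j$ certified in $U''$ for $i$ and $j$.

Stacking $Z_j$ above $Z$ gives a set certified for $j$ in $U$, since the moves of $i$ from $Z_j$ within $U$ lead to $U''$ or to $Z$. Hence $Z_j$ is null. Finally, mark $U'\setminus Z_i$ with $(i,0)$, stack
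\[
R_0,\quad R_1\setminus R_0,\quad R_2\setminus R_1,\quad\dots,\quad U'',
\]
and then reset $\alpha_p$ to $0$ for all $p\geq\ell$. From $R_0$, every move within $U'$ is good. From $R_{n+1}\setminus R_n$, the required moves lead to earlier sets. From $Z_i$, they are good moves of its certificate or lead to earlier sets. So $U'$ is certified for $i$ in $U$.
\end{proof}

\subsection{Computing the Spectrum}\label{sec:spectrum}

A \concept{profile} assigns a mark to each state of $\A$. A \concept{configuration} is a tuple $\gamma=(a,(\sigma_d)_{d\in D\cup\{\epsilon\}})$ of a letter and profiles, describing a node and its neighbours. It is \concept{correct} if, for every $q$, we have
\[
\sigma_\epsilon(q)\rhd_{\Omega(q)}\sigma_d(q')
\]
for some $(q',d)\in\Delta(q,a)$ when $\sigma_\epsilon(q)$ names the owner of $q$, and for all $(q',d)\in\Delta(q,a)$ otherwise. It \concept{accepts} $q$ if $\sigma_\epsilon(q)$ names \Eloise. For $d\in D$, put
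\[
\begin{array}{lll}
\Out_d(\gamma)=\sigma_d,&\In_d(\gamma)=\sigma_\epsilon&\text{in the monoid case,}\\
\Out_d(\gamma)=(\sigma_\epsilon,\sigma_d),&\In_d(\gamma)=(\sigma_{d^{-1}},\sigma_\epsilon)&\text{in the group case.}
\end{array}
\]
A probability distribution $x$ on countably many correct configurations is \concept{coherent} if $\Out_d$ and $\In_d$ have the same law under $x$, for every $d\in D$.

\begin{lemma}\label{lem:coherent}
For a vector $(p_q)_{q\in Q}$, the following are equivalent.
\begin{itemize}
\item[(i)] Some stationary measure gives probability $p_q$ to $L(\A,q)$, for all $q$.
\item[(ii)] Some coherent distribution gives probability $p_q$ to the configurations accepting $q$, for all $q$.
\item[(iii)] Some Markov measure gives probability $p_q$ to $L(\A,q)$, for all $q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) implies (ii). Take the marking of Lemma~\ref{lem:marks}. Let $\sigma(t)$ map $q$ to the mark of $(q,t)$, and let $\gamma(t)=(t(\epsilon),(\sigma(t\cdot d))_d)$. The law $x$ of $\gamma(t)$ is carried by countably many correct configurations. We have $\Out_d(\gamma(t))=\In_d(\gamma(t\cdot d))$, so stationarity makes $x$ coherent. By stationarity again, for almost all $t$ the marking is correct at all of the countably many vertices $(q,t\cdot u)$. For these trees, $t\in L(\A,q)$ if and only if $\gamma(t)$ accepts $q$. This argument also shows that $L(\A,q)$ is measurable for every stationary measure.

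(ii) implies (iii). Use the support of $x$ as the set of states. Let $P_d(\gamma,\cdot)$ be $x$ conditioned on the event $\In_d=\Out_d(\gamma)$, which has positive probability by coherence. Then $x(\gamma)P_d(\gamma,\gamma')$ vanishes unless $\Out_d(\gamma)$ and $\In_d(\gamma')$ have a common value $e$, in which case
\[
x(\gamma)P_d(\gamma,\gamma')=\frac{x(\gamma)x(\gamma')}{x(\In_d=e)}=\frac{x(\gamma)x(\gamma')}{x(\Out_d=e)}.
\]
Summing over $\gamma$ gives $xP_d=x$. In the group case, $\Out_{d^{-1}}$ and $\In_{d^{-1}}$ are obtained from $\In_d$ and $\Out_d$ by swapping the two components, so~\eqref{eq:reverse} holds too. We thus have a Markov measure.

Let $\gamma^u$ be the random state at node $u$, with profiles $\sigma^u_d$, and let $t$ be the tree of letters. By construction, $\sigma^u_d=\sigma^{ud}_\epsilon$ for all $u$ and $d$. In the group case, this includes the direction leading to the parent. Mark $(q,u)$ with $\sigma^u_\epsilon(q)$ in the acceptance game on $t$. This marking is correct everywhere. So $t\in L(\A,q)$ if and only if $\gamma^\epsilon$ accepts $q$.

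Finally, (iii) implies (i) because Markov measures are stationary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:rabin} and a disjoint union, we may assume that $\phi_i$ defines $L(\A,q_i)$ for some state $q_i$.

Let $r_1<\dots<r_n$ be the distinct ordinals in a configuration. Its \emph{sort} $c$ is obtained by replacing each $r_j$ by $j$, and we identify the configuration with the tile $(c,r)$. Correctness and acceptance depend only on $c$. Let $C$ be the finite set of sorts of correct configurations.

Decompose the values of $\Out_d$ and $\In_d$ in the same way. Then
\[
\Out_d(c,r)=(e_d(c),r_{I_d(c)}),\qquad\In_d(c,r)=(e'_d(c),r_{I'_d(c)}),
\]
where the sorts $e_d(c),e'_d(c)$ and the sets $I_d(c),I'_d(c)$ depend only on $c$ and $d$. Coherence says that, for every $d$ and every sort $e$ of such values,
\[
\sum_{c:\,e_d(c)=e}\pi_{I_d(c)}x_c-\sum_{c:\,e'_d(c)=e}\pi_{I'_d(c)}x_c=0.
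\]
This is a computable ordered system $\Sys_\A$, whose solutions of total mass $1$ are the coherent distributions.

By Lemma~\ref{lem:coherent}, the spectrum is the image of their mass vectors under the linear map whose $i$-th coordinate adds the masses of the sorts accepting $q_i$. Proposition~\ref{prop:solve} shows that it is a computable semilinear set. The claim on Markov measures is part of Lemma~\ref{lem:coherent}.
\end{proof}

When the input is an automaton, the construction has optimal complexity.

\begin{theorem}\label{thm:exptime}
The stationary emptiness problem is in ExpTime. It is ExpTime-complete when $M$ has at least two free generators.
\end{theorem}

\begin{proof}
The system $\Sys_\A$ has exponential size and arities at most $|Q|(h+1)(|D|+1)$. For the upper bound, apply Proposition~\ref{prop:solve} to the set of sorts accepting $q_{\In}$.

Non-emptiness of alternating automata on finite binary trees is ExpTime-hard, already for intersections of deterministic top-down automata~\cite{Sei94}. Let $\B$ be such an automaton, over binary and nullary letters, and call two of the generators $0$ and $1$. An automaton $\A$ of polynomial size can check the following: for some $u\in\{0,1\}^*$, reading $t\cdot u$ down to the first nullary letters gives a finite tree accepted by $\B$. If $\A$ has a stationary model, then $\B$ accepts some tree.

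Conversely, let $\B$ accept $s$. Its two child maps are partial injections. Extend them to permutations of the nodes of $s$, and let any other generators act trivially. Choose a node $v$ uniformly and put $t(u)=s(v\cdot u)$. This random tree is stationary. Since the inverse of a permutation of a finite set is one of its positive powers, some $u\in\{0,1\}^*$ takes $v$ to the root of $s$. So $\A$ always accepts $t$.
\end{proof}

\section{Undecidability of One Alternation over Stationary Measures}\label{sec:undec}

Theorem~\ref{thm:main} allows existential quantification over further stationary random sets, since these can be added to the alphabet. A universal quantifier of this kind leads to the following problem.
\problem{An MSO sentence $\psi$ over $\Sigma$, and sentences $\chi,\phi_+,\phi_-$ over $\Sigma\times\Gamma$}{Is there a stationary $\mu$ with $\mu(\psi)=1$ such that every stationary $\mu'$ on $\Trees(\Sigma\times\Gamma)$ that projects to $\mu$ and has $\mu'(\chi)=1$ satisfies $\mu'(\phi_+)<\mu'(\phi_-)$?}

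\begin{theorem}\label{thm:undecidable}
This problem is undecidable on every non-trivial finitely generated free group.
\end{theorem}

\begin{proof}
Given a non-deterministic automaton on finite words with transition weights in $\{-1,0,1\}$, it is undecidable whether every non-empty word has an accepting run of non-negative total weight~\cite{Kro94,ABK22}. Let $\Sigma$ be its alphabet with a new letter $\sharp$, and let $\Gamma$ be its set of transitions.

Fix a generator $a$. Let $\psi$ say that, on every line $u\langle a\rangle$, the letter $\sharp$ occurs arbitrarily far in both directions and never twice in a row. The lines are then cut into finite non-empty \emph{blocks}. Let $\chi$ say that the $\Gamma$-labels of each block form an accepting run on it. Let $\phi_\pm$ say that the root lies in a block and carries a transition of weight $\pm1$. By~\eqref{eq:mtp},
\[
\mu'(\phi_+)-\mu'(\phi_-)=\E\big[\mathbf 1_{\text{the root carries }\sharp}\cdot(\text{weight of the block following the root})\big].
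\]

Suppose that a non-empty word $w$ has no non-negative accepting run. Label each node $u$ with the letter of $\sharp w$ at position $i+e(u)$ modulo $|w|+1$, where $i$ is uniform and $e(u)$ is the exponent sum of $a$ in $u$. This defines a stationary $\mu$, and the difference above is negative for every permitted $\mu'$.

Otherwise, fix a non-negative accepting run for each non-empty word. For any stationary $\mu$ with $\mu(\psi)=1$, writing these runs on the blocks gives a permitted $\mu'$ for which the difference is non-negative.
\end{proof}

\section{Corollaries}\label{sec:cor}

We apply Theorem~\ref{thm:main} to automata with qualitative semantics, to unimodular trees, and to groups.

\subsection{Alternating Büchi Automata with Qualitative Semantics}

Let $M=\{0,1\}^*$. We recall the model of~\cite{Ber21}. The states are owned by \Eloise or \Abelard, there is a set $F$ of Büchi states, and every state has a transition for every letter. At position $(q,u)$, the owner of $q$ chooses a transition $(q,t(u),q_0,q_1)$, and a fair coin selects one of the successors $(q_0,u0)$ and $(q_1,u1)$. The tree is accepted if, from $(q_{\In},\epsilon)$, \Eloise has a strategy under which $F$ is almost surely visited infinitely often, whatever \Abelard does.

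\begin{theorem}\label{thm:qualitative}
From such an automaton one can compute an MSO sentence that agrees with it almost everywhere, for every stationary measure. Hence Theorem~\ref{thm:main} holds for Boolean combinations of these automata and MSO sentences.
\end{theorem}

\begin{proof}
Fix a tree $t$. For $Z\subseteq Q\times M$, let $Z_0=\emptyset$. Let $Z_{n+1}$ consist of the positions $(q,u)\in Z$ at which some transition (if \Eloise owns $q$), or every transition (otherwise), has both successors in $Z$ and, unless $q\in F$, at least one in $Z_n$. Call $Z$ \emph{stable} if $Z=\bigcup_nZ_n$. This union is a least fixed point, so MSO can say that $(q_{\In},\epsilon)$ lies in a stable set. We show that this sentence works.

First, the set $Z$ of positions from which \Eloise wins almost surely is stable. At each of its positions, some or every transition, according to the owner, has both successors in $Z$. So $Y=Z\setminus\bigcup_nZ_n$ contains no Büchi state. In $Y$, \Abelard has a transition with both successors in $Y$, and each transition of \Eloise has both successors in $Y$ or one outside $Z$. Starting in $Y$, he can therefore either avoid $F$ surely or leave $Z$ with positive probability. Both contradict almost-sure winning, so $Y=\emptyset$. Thus every accepted tree satisfies the sentence.

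Conversely, unions of stable sets are stable, so there is a largest one, $Z(t)$. Membership of $(q,u)$ in $Z(t)$, or in $Z(t)_n$, depends only on $q$ and $t\cdot u$. Let $N(t)$ be the least $n$ such that $Z(t)$ and $Z(t)_n$ agree at the root. The events $N\leq n$ are MSO-definable, hence measurable. At a position of $Z(t)_{n+1}\setminus Z(t)_n$, let \Eloise choose a transition witnessing membership. A play starting in $Z(t)$ then stays there. Whenever it is at a node $u$, it goes on to visit $F$ with conditional probability at least $2^{-N(t\cdot u)}$.

Let $t$ have a stationary law $\mu$, and let $u_0,u_1,\dots$ be the branch chosen by the coins. Each $t\cdot u_n$ has law $\mu$. So, for every $K$, with probability at least $\mu(N\leq K)$ we have $N(t\cdot u_n)\leq K$ infinitely often. Letting $K$ grow and using Fubini's theorem, for almost every $t$ we have $\liminf_nN(t\cdot u_n)<\infty$ along almost every branch.

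Fix such a tree satisfying the sentence, a strategy of \Abelard, and $m\in\N$. Almost surely, the conditional probability of visiting $F$ after time $m$, given the first $n$ steps, does not tend to $0$. By Lévy's zero--one law, this event has probability $1$. As $m$ is arbitrary, the tree is accepted.
\end{proof}

\subsection{Decidability of MSO over Unimodular Random Trees}

Consider a random rooted, unordered, locally finite tree $(T,o)$, finite or infinite, with vertex labels in $\Sigma$. It is \concept{unimodular}~\cite{AL07} if
\[
\E\sum_{v\in T}f(T,o,v)=\E\sum_{v\in T}f(T,v,o)
\]
for every non-negative, Borel, isomorphism-invariant $f$. Here MSO has predicates for adjacency, the root and the labels.

\begin{theorem}\label{thm:unimodular}
For MSO sentences $\phi_1,\dots,\phi_k$, the vectors $(\E\deg(o),\Pr(\phi_1),\dots,\Pr(\phi_k))$, over all unimodular random trees of finite expected degree, form a computable semilinear set.
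\end{theorem}

\begin{proof}
Let $M$ be the free group on $a,b$, with labels in $\Sigma\cup\{\Out,\In\}$. Nodes labelled in $\Sigma$ are \emph{heads}, and the others are \emph{ports}. Call $t$ a \emph{code} if every line $u\langle a\rangle$ has heads arbitrarily far in both directions, and every $u$ is an out-port exactly when $ub$ is an in-port. A head $u$ \emph{holds} the ports $ua,ua^2,\dots$ up to the next head. Join two heads if one holds an out-port $u$ and the other holds $ub$. The resulting graph is a minor of the Cayley tree, hence a forest. If $\epsilon$ is a head, let $T(t)$ be its component, rooted at $\epsilon$. MSO can express that $t$ is a code (sentence $\chi$), that $\epsilon$ is a head ($\psi_0$), and that moreover $T(t)\models\phi_i$ ($\psi_i$).

Let $\mu$ be stationary with $\mu(\chi)=1$, and put $p_i=\mu(\psi_i)$. Then $p_0>0$. By~\eqref{eq:mtp}, the law of $T(t)$ conditioned on $\psi_0$ is unimodular. Let each head send mass $1$ to itself and to each of its ports. Every node receives mass $1$, so $p_0(1+\E\deg(o))=1$.

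Every unimodular $(T,o)$ of finite expected degree arises in this way. Orient its edges and order the edges at each vertex, uniformly and independently. This preserves unimodularity. Let $X$ consist of the vertices and half-edges, the latter labelled $\Out$ or $\In$ by the orientation. Let $a$ cyclically permute each vertex and its half-edges, in order. Let $b$ fix the vertices and exchange the two halves of each edge. Bias the law by $1+\deg(o)$, and choose $\xi$ uniformly in the $a$-cycle of $o$. The law of $(T,\xi)$ is invariant under $a$ by this choice, and under $b$ by unimodularity. So labelling $u\in M$ by the label of $\xi\cdot u$ gives a stationary code $t$. Conditioned on $\xi$ being a vertex, $(T,\xi)$ has the original law. In that case $u\mapsto\xi\cdot u$ maps $T(t)$ to $T$ bijectively on each neighbourhood, so it is an isomorphism of trees.

The required set is therefore the image of the semilinear set
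\[
\{(p_0,\dots,p_k):(1,p_0,\dots,p_k)\in\Spec(\chi,\psi_0,\dots,\psi_k)\}
\]
under $(p_0,\dots,p_k)\mapsto(1/p_0-1,p_1/p_0,\dots,p_k/p_0)$. Dividing each defining inequality by $p_0>0$ makes it linear in the new coordinates.
\end{proof}

For example, MSO can say that a tree is infinite, or that it has at most two ends. The classical relations between these properties and the expected degree~\cite{Hag97,AL07} are thus among the statements that the algorithm decides.

\subsection{Invariant Random Labellings of Groups}

Stationary measures and spectra make sense on any finitely generated group $G$, with MSO interpreted in its Cayley graph.

\begin{theorem}\label{thm:groups}
The stationary satisfiability problem over a finitely generated group $G$ is decidable if, and only if, $G$ is virtually free. In that case, spectra are semilinear and computable.
\end{theorem}

\begin{proof}
A sentence without label predicates has probability $0$ or $1$, according to its truth in the Cayley graph. Kuske and Lohrey~\cite{KL05} proved that the MSO theory of this graph is decidable only if $G$ is virtually free.

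Conversely, let $H$ be a free subgroup of finite index, with cosets $Hg_1,\dots,Hg_n$. Identify $t:G\to\Sigma$ with the $\Sigma^n$-tree $u\mapsto(t(ug_j))_j$ on $H$. This commutes with shifts by $H$. For each generator $s$ of $G$ and each $j$, we have $g_js=ug_{j'}$ for a fixed $u\in H$ and a fixed $j'$. Hence each property $t\cdot g_j\models\phi_i$ is effectively MSO-definable over $H$.

If $t$ is $H$-stationary and $j$ is uniform and independent of $t$, then $t\cdot g_j$ is $G$-stationary, since right multiplication permutes the cosets. This operation leaves every $G$-stationary law unchanged. So the spectrum over $G$ is obtained from the spectrum of these properties over $H$ by averaging over $j$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section*{Conclusions}

Full MSO remains decidable in the presence of exact probabilities when the models are stationary random trees. All the relations that stationarity imposes on finitely many MSO properties are Boolean combinations of linear inequalities, and they can be computed even when no finite-state model exists. Two questions remain. The proof of Theorem~\ref{thm:undecidable} compares two probabilities, and we do not know whether alternating quantification over stationary random sets is decidable when only probability $1$ may be tested. We also do not know whether stationary emptiness is decidable for the universal co-Büchi automata with qualitative semantics, whose ordinary emptiness problem is undecidable by~\cite{Ber21}.

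\end{document}
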